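\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The sliding Shilnikov theorem]
{A short proof of the\\ sliding Shilnikov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{34A36, 37C29, 34C25}

\keywords{Filippov systems, sliding Shilnikov orbits, sliding periodic orbits,
displacement function}

\begin{abstract}
Novaes and Teixeira proved that every neighborhood of a sliding Shilnikov orbit
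of a $3$D Filippov system contains infinitely many sliding periodic orbits, and
that arbitrarily many are still present after a small enough splitting of the
loop. We give a simpler proof of both statements for $\CC^1$ vector fields. It
uses no return map. From a fold point we follow the trajectory forward and
backward to a small circle around the pseudo saddle-focus. The angle between
the two arrival points tends to infinity as the fold point approaches the loop,
and the trajectory closes whenever this angle is a multiple of $2\pi$. We also
show that the theorem is false for merely continuous vector fields.
\end{abstract}

\maketitle

\noindent{\bf
A sliding Shilnikov orbit spirals out of a focus on the switching surface,
takes off at a fold point, and lands exactly on the focus. A trajectory that
takes off at a neighboring fold point lands close to the focus. The closer it
lands, the more turns it makes before getting away. Hence, as the take-off
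point varies, the direction in which the trajectory gets away sweeps the whole
circle infinitely often, and so it repeatedly meets the direction that leads
back to the take-off point. This paper turns that observation into a complete
proof of the sliding version of Shilnikov's Theorem.}

\section{Introduction}

Shilnikov \cite{S} showed that a homoclinic orbit to a saddle-focus of a smooth
vector field in $\R^3$ is accumulated by periodic orbits, provided that the
eigenvalues satisfy a certain inequality. Novaes and Teixeira \cite{NT} found a
counterpart of this loop in Filippov systems \cite{F}, the {\it sliding
Shilnikov orbit}, and proved that it is accumulated by periodic orbits with no
such inequality. These loops were later found in a predator-prey model
\cite{CNG}.

The proof in \cite{NT} works with the first return map on the curve of fold
points. A segment of that curve is carried forward to a landing curve through
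the focus, and it is saturated backward to a strip that spirals into the focus.
The intersection of the strip with the landing curve is decomposed into a
sequence of intervals. For each interval one constructs an inverse branch of
the return map and applies Brouwer's theorem. For a perturbed system one counts
the intervals that remain. Behind the decomposition and the continuity of the
branches lies the transversality of the landing curve to the sliding flow away
from the focus, which is made explicit in \cite[Section 3.1]{CNP}.

The later treatments known to us keep this construction and extract more from
it. Novaes, Ponce, and Var\~ao \cite{NPV} add an expansion estimate and obtain
symbolic dynamics. Cunha, Novaes, and Ponce \cite{CNP,CNP2} study the inverse
branches as a conformal iterated function system, and Cunha and da Silva
\cite{CS} do the same for sliding Bykov cycles.

The goal of this paper is to prove the theorem of \cite{NT} without that
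construction. We use as a section a whole {\it circle around the focus}. A
trajectory that lands near the focus may miss the fold segment, which is why
the return map has infinitely many branches. It cannot miss the circle. So the
problem reduces to one continuous real function on one interval, and all we
need to know about this function is that it is unbounded. The strip, its
intervals, the inverse branches, and the transversality of the landing curve
are no longer needed, and no linearization takes their place. The statement on
perturbed systems follows from one strict inequality between two values of the
function. We do not even have to locate the perturbed focus.

The fold curve and the landing curve are taken from \cite{NT}, and their
properties are proved again below. Comparing a forward and a backward
transition on a section is the classical method of displacement functions,
developed for Filippov polycycles in \cite{AGN}. Obtaining infinitely many
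solutions from an angle that tends to infinity is a familiar device near smooth
saddle-foci (see, for instance, \cite{GS} and \cite[proof of Theorem B]{R}).
Our contribution is to combine these two devices on the circle, where they are
enough to give the whole theorem.

Section \ref{sp} recalls the definitions. Section \ref{mr} states the sliding
Shilnikov theorem, Theorem \ref{tA}, and a complement on countability, Theorem
\ref{tB}. Both are proved in Section \ref{proof}. Section \ref{ex} shows that
differentiability cannot be dropped, and Section \ref{cfd} closes the paper.
The proof of Theorem \ref{tA} ends with Section \ref{pA} and uses nothing that
comes after it.

\section{Filippov systems and sliding Shilnikov orbits}\label{sp}

Let $U\subset\R^3$ be open and bounded, let $h$ be a smooth real function on
$\overline U$ with regular value $0$, and put $\Sigma=h^{-1}(0)$. We write
$\Omega^r$ for the space of pairs $Z=(X,Y)$ of $\CC^r$ vector fields on
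$\overline U$, with the $\CC^r$ topology. Trajectories of $Z$ follow $X$ in
$\{h>0\}$ and $Y$ in $\{h<0\}$. Unless we say otherwise, $r\geq1$.

Write $Xh=\langle\nabla h,X\rangle$ and $X^2h=X(Xh)$. A point of $\Sigma$ is a
{\it tangency point} if $Xh\cdot Yh=0$ there. It is a {\it crossing point} if
$Xh\cdot Yh>0$, and then the trajectories of the two sides are concatenated.
The {\it sliding region} $\Sigma^s\subset\Sigma$ is given by $Xh<0<Yh$. A
trajectory that reaches $\Sigma^s$ continues along the {\it sliding vector
field}
\[
\widetilde Z=\frac{(Yh)\,X-(Xh)\,Y}{Yh-Xh}.
\]
This formula defines a $\CC^r$ vector field on the part of $\Sigma$ where
$Xh\neq Yh$, and $\widetilde Z=X$ where $Xh=0$. A point of $\Sigma$ at which
\[
Xh=0,\qquad X^2h>0,\qquad Yh>0
\]
is a {\it visible fold-regular point}. A trajectory leaves such a point along
$X$.

\begin{definition}[\cite{NT}]\label{defshil}
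Let $p\in\Sigma^s$ be a {\it hyperbolic pseudo saddle-focus} of $Z$, that is, a
zero of $\widetilde Z$ with eigenvalues $a\pm ib$, where $a,b>0$. Let $q$ be a
visible fold-regular point. Suppose that:
\begin{itemize}
\item[$(j)$] the trajectory of $\widetilde Z$ through $q$ lies in $\Sigma^s$
for $t<0$ and tends to $p$ as $t\to-\infty$;
\item[$(jj)$] the forward trajectory of $Z$ from $q$ arrives at $p$ in finite
time, and in between it meets $\Sigma$ at crossing points only.
\end{itemize}
The loop $\G\subset U$ formed by these two trajectories is a {\it sliding
Shilnikov orbit}.
\end{definition}

In \cite{NT} the fold may also belong to $Y$, and $p$ may also lie in the
escaping region $Yh<0<Xh$. These cases reduce to the one above through the
substitutions $(X,Y,h)\mapsto(Y,X,-h)$ and $Z\mapsto-Z$, which preserve closed
orbits.

\begin{definition}
A {\it sliding $1$-periodic orbit} is a closed trajectory that contains a
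sliding segment and exactly one tangency point, this being a visible
fold-regular point.
\end{definition}

A {\it splitting} of a sliding Shilnikov orbit of $Z_0$ is a curve
$\mu\mapsto Z_\mu\in\Omega^r$ that is transversal at $\mu=0$ to the
hypersurface of systems for which the loop persists \cite{NT}. We shall only
use that $Z_\mu\to Z_0$ as $\mu\to0$.

\section{Main results}\label{mr}

The first statement is the sliding version of Shilnikov's Theorem
\cite[Section 3]{NT}, with arbitrary $\CC^1$ perturbations allowed in part
$(b)$.

\begin{mtheorem}\label{tA}
Let $\G_0$ be a sliding Shilnikov orbit of $Z_0\in\Omega^1$, and let
$G\subset\R^3$ be any neighborhood of $\G_0$.
\begin{itemize}
\item[$(a)$] $G$ contains an infinite sequence of distinct sliding $1$-periodic
orbits of $Z_0$.
\item[$(b)$] Given an integer $N$, every $Z\in\Omega^1$ close enough to $Z_0$
has at least $N$ sliding $1$-periodic orbits in $G$. In particular, if $Z_\mu$
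is a splitting of $\G_0$ and $\mu\neq0$ is small, then $G$ contains at least
$N(\mu)>0$ such orbits of $Z_\mu$, where $N(\mu)\to\infty$ as $\mu\to0$.
\end{itemize}
\end{mtheorem}

The proof is given in Section \ref{pA}. It does not rely on the other theorems
of \cite{NT}, which concern the position of $Z_0$ in $\Omega^r$ and a piecewise
linear example, and which we do not revisit.

\begin{remark}
The statement in \cite{NT} is printed with $r\geq0$. However, folds and
hyperbolic foci are defined by derivatives, splittings are defined there only
for $r\geq1$, and the proof there uses the implicit function theorem. One could
try to include $r=0$ by asking for differentiability only near $\Sigma$, but
then $(a)$ is false, as Theorem \ref{tC} will show. So $r\geq1$ is the full
range of the theorem.
\end{remark}

As in \cite{NT}, part $(a)$ exhibits a countably infinite family of orbits. For
small $G$ the set of {\it all} sliding $1$-periodic orbits is countable as
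well. This is known from the expansion estimate of \cite[Section 2.1]{NPV}, and
it can also be read off from our function.

\begin{mtheorem}\label{tB}
In Theorem \ref{tA}, if $G$ is small enough, then it contains only countably
many sliding $1$-periodic orbits of $Z_0$.
\end{mtheorem}

The proof is given in Section \ref{pB}.

\section{Proofs of the main results}\label{proof}

We first fix the circle and the transition maps. We may assume that $G$ is an
open subset of $U$. Besides the intermediate value theorem, our tools are the
implicit function theorem and its standard consequence:
\begin{itemize}
\item[{\bf (T)}] {\it A compact trajectory arc of a $\CC^1$ vector field that
ends transversally on a hypersurface persists under small changes of the
initial point and $\CC^1$-small changes of the field. The arc, its duration,
and its endpoint are continuous in these data, and $\CC^1$ in the initial
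point.}
\end{itemize}

\smallskip
\noindent{\it The circle.} Let $p_0$ and $q_0$ be the focus and the fold point
of $\G_0$. Choose a complex coordinate $w$ on $\Sigma$, centered at $p_0$, in
which $\widetilde Z_0$ reads $\dot w=V(w)=(a+ib)w+o(|w|)$. After rescaling $w$,
the disc $D=\{|w|\leq1\}$ lies in $G\cap\Sigma^s$, and on $D\setminus\{0\}$ we
have
\begin{equation}\label{polar}
\frac{d}{dt}\log|w|=\re\frac{V(w)}{w}\geq\frac a2,\qquad
\frac{d}{dt}\arg w=\im\frac{V(w)}{w}\geq\frac b2.
\end{equation}
So every trajectory in $D\setminus\{0\}$ reaches the circle $C=\partial D$ and
crosses it transversally outward.

\smallskip
\noindent{\it The transition maps.} The derivative of $X_0h|_\Sigma$ at $q_0$
along $X_0(q_0)=\widetilde Z_0(q_0)$ is $X_0^2h(q_0)>0$. Hence, for $Z$ near
$Z_0$, the tangency points near $q_0$ form an embedded $\CC^1$ curve $\g_Z(s)$,
$|s|\leq\e$, transversal to $X$ in $\Sigma$ and continuous in $Z$, with
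$\g_{Z_0}(0)=q_0$. Moreover, $X^2h$, $\widetilde Z(Xh)$, and $Yh$ are positive
on a fixed neighborhood of $q_0$. So, for a short time independent of $(s,Z)$,
the forward $X$-trajectory of $\g_Z(s)$ runs in $\{h>0\}$ and its backward
$\widetilde Z$-trajectory runs in $\Sigma^s$.

From then on we apply {\bf (T)} along $\G_0$: forward through the finitely many
crossing points up to $p_0$, and backward up to $C$. For small $\e$ and $Z$
near $Z_0$, this gives two arcs in $G$ that start at $\g_Z(s)$ and contain no
other tangency point:
\begin{itemize}
\item a forward arc, the {\it flight}, which lands at a point $F_Z(s)$ interior
to $D$;
\item a backward sliding arc, which ends at a point $B_Z(s)\in C$.
\end{itemize}
Both points are continuous in $(s,Z)$ and $\CC^1$ in $s$. We omit the subscript
when $Z=Z_0$. We have $F(0)=0$. Also $F'(0)\neq0$, because $\g$ lies in a
surface transversal to $X_0$ and transitions between transversal surfaces are
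local diffeomorphisms. We take $\e$ so small that $F(s)\neq0$ for $s\neq0$.

\subsection{Proof of Theorem \ref{tA}}\label{pA}

For $0<s\leq\e$, the sliding trajectory of $F(s)$ leaves $D$ at a point
$A(s)\in C$ after a time $\tau(s)$. Both are continuous by {\bf (T)}. If
$A(s)=B(s)$, then
\begin{equation}\label{loop}
\g(s)\xrightarrow{\ \text{flight}\ }F(s)\xrightarrow{\ \text{slide}\ }
A(s)=B(s)\xrightarrow{\ \text{slide}\ }\g(s)
\end{equation}
is a sliding $1$-periodic orbit in $G$. Its only tangency point is $\g(s)$, so
different values of $s$ give different orbits.

The functions $B(s)$ and $F(s)/s$, the latter extended by $F'(0)$, are
continuous and nonzero on $[0,\e]$. So they have continuous, hence bounded,
arguments $\be(s)$ and $\theta(s)$. Integrating along the trajectory from
$F(s)$ to $A(s)$, we find $A(s)/B(s)=e^{i\Delta(s)}$, where $\Delta$ is the
continuous function
\begin{equation}\label{delta}
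\Delta(s)=\theta(s)-\be(s)+\int_0^{\tau(s)}\im\frac{V(w)}{w}\,dt
\ \geq\ \theta(s)-\be(s)+\frac b2\,\tau(s).
\end{equation}
As $s\to0^+$, the point $F(s)$ tends to an equilibrium, so $\tau(s)\to\infty$.
Therefore $\Delta(s)\to+\infty$. By the intermediate value theorem, $\Delta$
takes the value $2\pi k$ for every large integer $k$. Each $k$ gives an orbit
\eqref{loop}, and $(a)$ is proved.

For $(b)$, fix $\de\in(0,\e)$ with
\begin{equation}\label{gap}
\Delta(\de)-\Delta(\e)>2\pi N.
\end{equation}
Let $Z$ be close to $Z_0$, so that $D$ still lies in its sliding region. By
{\bf (T)} and compactness, the point $A_Z(s)$ where the sliding trajectory of
$F_Z(s)$ leaves $D$ is defined and continuous on $[\de,\e]$, and $A_Z/B_Z$ is
uniformly close to $A/B$ there. Thus $A_Z/B_Z$ has a continuous argument
$\Delta_Z$ close to $\Delta$, which still satisfies \eqref{gap}. So $\Delta_Z$
takes at least $N$ values in $2\pi\mathbb Z$, and each of them gives an orbit
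\eqref{loop} of $Z$ in $G$. \qed

\subsection{Proof of Theorem \ref{tB}}\label{pB}

We first note that \eqref{loop} accounts for all the orbits. Let $G_\e$ be
obtained from $U$ by deleting all tangency points of $Z_0$ other than $\g(s)$,
$|s|<\e$. This is an open neighborhood of $\G_0$. Define $A(s)$ for $s<0$ as
for $s>0$. Then:
\begin{itemize}
\item[{\bf (C)}] {\it Every sliding $1$-periodic orbit in $G_\e$ has the form
\eqref{loop}, with $0<|s|<\e$.}
\end{itemize}
Indeed, such an orbit passes through some $\g(s)$ and flies to $F(s)$. Here
$s\neq0$, since a trajectory that reaches $p_0$ stays there. The orbit then
slides until the next tangency point, which must be $\g(s)$. As all crossings
of $C$ are outward, this sliding arc meets $C$ only once. So $A(s)=B(s)$.

We may shrink $\e$ and replace $s$ by $-s$. It therefore suffices to show that
$\Delta$ is strictly monotone for small $s>0$. Write $A=e^{i\al}$ with
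$\al=\Delta+\be$, and put $\det(u,v)=\im(\bar uv)$. The derivative of the
time-$\tau(s)$ map of $V$ sends $V(F)$ to $V(A)$, and $F'$ to $A'-\tau'V(A)$.
So Liouville's formula gives
\[
\al'\,\re\frac{V(A)}{A}=\det\big(V(A),A'\big)
=\exp\Big(\int_0^{\tau}\dv V\,dt\Big)\det\big(V(F),F'\big).
\]
The last determinant equals $-b|F'(0)|^2s+o(s)$. Since $\dv V(0)=2a$, we can
choose $D$ at the outset so that $\dv V\geq\re(V(w)/w)+a/2$ on
$D\setminus\{0\}$. Then the exponential is at least $e^{a\tau(s)/2}/|F(s)|$.
As $\re(V(A)/A)$ is positive and bounded, $\al'(s)\to-\infty$ when $s\to0^+$.
Since $\be'$ is bounded, $\Delta'(s)\to-\infty$ as well. \qed

\begin{remark}
It is remarked in \cite{NT} that $(a)$ also holds for an unstable weak focus.
Our proof gives both $(a)$ and $(b)$ in that case. Here $a=0<b$, and the second
inequality in \eqref{polar} remains true. So the trajectories near $p_0$ are
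polar graphs $|w|=\rho(\phi,x)$, with $\rho(0,x)=x$ and $\partial_x\rho>0$.
Instability means that $P(x)=\rho(2\pi,x)>x$ for small $x>0$. Fix a small
$x_0>0$ and a $\CC^1$ function $x(\phi)$ on $[0,2\pi]$ with
\[
x'<0,\quad x(0)=P(x_0),\quad x(2\pi)=x_0,\quad x'(0)=P'(x_0)\,x'(2\pi).
\]
Then $|w|=\rho(\phi,x(\phi))$ is a closed $\CC^1$ curve that is crossed
transversally outward. Every nonconstant trajectory inside reaches it, because
$P$ has no small positive fixed point. The points of this curve are determined
by their arguments, so it can replace $C$ in Section \ref{pA}.
\end{remark}

\section{A continuous counterexample}\label{ex}

The differentiability of the flight was used to keep $\theta(s)$ bounded in
\eqref{delta}. A merely continuous vector field can twist the landing curve so
that $\theta(s)$ cancels the integral. The twist we use is the classical
logarithmic spiral map (see, for instance, \cite{FH}). Systems that satisfy the
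hypothesis of the next theorem exist: \cite[Section 5]{NT} gives piecewise
linear ones.

\begin{mtheorem}\label{tC}
Let $Z_0=(X_0,Y_0)$ be of class $\CC^\infty$ and have a sliding Shilnikov orbit
$\G_0$. There is a continuous, uniquely integrable vector field $X_1$, equal to
$X_0$ on $\G_0$ and on a neighborhood of $\Sigma$, such that $Z_1=(X_1,Y_0)$
has no sliding $1$-periodic orbit in some neighborhood of $\G_0$.
\end{mtheorem}

Note that $\G_0$ meets every condition of Definition \ref{defshil} for $Z_1$.

\begin{proof}
We keep the notation of Section \ref{proof}. Now $V(w)/w=a+ib+O(|w|)$, so the
rescaling of $w$ can be chosen so that
\[
\Big|\frac{d}{dt}\Big(\arg w-\frac ba\log|w|\Big)\Big|
\leq\frac{\pi a}{8}\,|w|\leq\frac\pi4\,\frac{d|w|}{dt}
\quad\text{on } D\setminus\{0\}.
\]
Hence the trajectory of $w\in D\setminus\{0\}$ leaves $D$ at the angle
\begin{equation}\label{exit}
\arg w-\frac ba\log|w|,\quad\text{up to an error of at most }\frac\pi4.
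\end{equation}

Take a flow box $\{(w,t):|w|\leq\eta,\ 0\leq t\leq T\}\subset\{h>0\}$ around a
short piece of the flight of $\G_0$. We choose its coordinates so that
$X_0=\partial_t$ and $w\in D$ is the point where the trajectory lands. We take
$\eta$ so small that the flights cross the box only once. Let $\chi$ be a
smooth function with support in $(0,T)$ and integral $1$. Let $\omega$ be a
smooth real function on $(0,\eta]$ that vanishes near $\eta$ and, for small
$\rho$, satisfies
\[
\omega(\rho)=c+\frac ba\log\rho,\qquad c=\be(0)-\theta(0)+\frac\pi2.
\]
Put $X_1=X_0$ outside the box, and define $X_1$ inside it by
\[
\dot t=1,\qquad \dot w=i\,\chi(t)\,\omega(|w|)\,w,
\]
with $\dot w=0$ on the axis $w=0$. This field is continuous, since
$\rho\log\rho\to0$. Along any solution $|w|$ is constant, so solutions are
unique.

The curve $\g$, the map $B$, and the sliding vector field are unchanged. The
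flight from $\g(s)$ now lands at $e^{i\omega(|F(s)|)}F(s)$. By \eqref{exit},
for small $s\neq0$ the new exit point $A_1(s)$ has argument within $\pi/4$ of
$\arg F(s)+c$. Thus, as $s\to0^\pm$, the quotient $A_1(s)/B(s)$ has an argument
within $\pi/4+o(1)$ of $\pm\pi/2$. After shrinking $\e$, we get
$A_1(s)\neq B(s)$ for $0<|s|<\e$. The proof of {\bf (C)} applies to $Z_1$
without change, so $G_\e$ contains no sliding $1$-periodic orbit of $Z_1$.
\end{proof}

\section{Conclusions and further directions}\label{cfd}

The sliding $1$-periodic orbits near a sliding Shilnikov orbit are the
solutions of one scalar condition, $\Delta(s)\in2\pi\mathbb Z$. Theorem
\ref{tA} follows from the unboundedness of $\Delta$, and Theorem \ref{tB} from
its monotonicity near $0$. This also shows why no inequality between the
eigenvalues appears: the lower bound \eqref{delta} needs only a long stay near
the focus and a positive speed of rotation. By Theorem \ref{tC}, $\Delta$ can
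stay bounded when the vector field is only continuous along the flight.

Our argument concerns $1$-periodic orbits and does not replace the finer
description of the invariant set in \cite{NPV,CNP,CNP2}. It may be useful for
other loops through a pseudo saddle-focus. For the sliding Bykov cycles of
\cite{CS}, for instance, the landing curve is itself a spiral. It would be
interesting to see whether the existence of periodic orbits can be obtained
there without the transversality condition imposed on that spiral.

\end{document}
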